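\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\qed}{\hfill\rule{5pt}{8pt}\medskip}

\begin{document}

\begin{center}
{\Large\bf Algebraic decay of ground-state correlations\\[2pt]
in weakly disordered quantum chains\\[4pt]
with continuous symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A quantum chain can break a continuous symmetry at $T=0$, and Momoi's
theorem excludes this only under assumptions of finite susceptibility and
clustering. We show that an arbitrarily weak random chemical potential with
a smooth distribution makes both assumptions unnecessary, although it
preserves the symmetry in every sample. For every $U(1)$-invariant chain
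whose two-body interaction has a finite second moment, and at every value of
the couplings, the symmetry is unbroken. Moreover, the disorder average of
the absolute value of a correlation function of charged operators decays at
least as a power of the distance. This is a zero-temperature counterpart of
the McBryan--Spencer bound. We also prove that a random potential of small
strength $\lambda$ bounds the uniform susceptibility of any such chain by
$O(\lambda^{-2})$. Without disorder, we obtain algebraic decay from a
finite-field bound on the susceptibility.
\end{abstract}

\section{Introduction}

At positive temperature, the absence of continuous-symmetry breaking in one
and two dimensions needs no input other than the symmetry and the range of
the interaction \cite{MW,Hoh}. The same input gives more. The method of
complex rotations of McBryan and Spencer \cite{MS}, carried over to quantum
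systems by Koma and Tasaki \cite{KT} (see also \cite{BFU}), bounds the
correlations by an inverse power of the distance. The exponent vanishes with
the temperature, so the bound says nothing about ground states.

For ground states of chains, Pitaevskii and Stringari \cite{PS} replaced the
Bogoliubov inequality by the uncertainty relation. Shastry \cite{Sh}
completed their argument for the Heisenberg antiferromagnet with the infrared
bound of \cite{DLS}. Momoi \cite{Mo} treated general two-body interactions
with a finite second moment. He proved that the ground state is symmetric if
it has power-law clustering and a finite uniform susceptibility. Both are
hypotheses on the unknown state, and the theorem gives no rate of decay.

Some hypothesis is unavoidable. Besides the Heisenberg ferromagnet, there are
frustration-free chains that break a $U(1)$ symmetry whose order parameter is
not conserved \cite{WKL}. Nahum \cite{Na} has argued that long-range order
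also occurs at a critical point reached by tuning one coupling, and this
mechanism has since been studied in \cite{CE,ASSS,SK}.

Here we add a weak random potential coupled to the conserved charge. It may
be bounded, and it commutes with the symmetry. It thus differs from the
random field of Imry and Ma \cite{IM}, which couples to the order parameter.
The general result available in this setting is the rounding theorem of
Aizenman and Wehr \cite{AW}, extended to quantum systems in \cite{AGL} and
made quantitative for classical systems in \cite{DHP}. It shows that the
charge density is continuous in the chemical potential. This does not exclude
a divergent susceptibility, which is the source of the order in \cite{Na}.

We prove the following for every strength $\lambda>0$ of the disorder, every
mean chemical potential, and a class of interactions containing that of
\cite{Mo}.
\begin{itemize}
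\item[1.] Ground-state correlations of charged operators at distance $r$ are
$O(r^{-\eta})$ in mean absolute value, uniformly in the volume. For weak
disorder, $\eta$ is proportional to $\lambda$. (See Theorem~1.)
\item[2.] The symmetry is not spontaneously broken. After a spatial average,
the same power law holds for all infinite-volume ground states at once. (See
Theorem~2.)
\item[3.] The charge density is Lipschitz continuous in the chemical
potential, with constant $O(\lambda^{-2})$ for weak disorder. (See Theorem~3.)
\end{itemize}
Nothing is assumed about the ground state or the spectrum. All three
statements are false for $\lambda=0$. For that case we give a conditional
power-law bound (Theorem~4). We do not treat dimensions $d>1$.

The proof applies complex rotations that depend on imaginary time. By convex
duality, they produce decay unless adding a charge near the origin is
abnormally cheap on many length scales. We show that the probability of this
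event is exponentially small in the number of scales. The estimate rests on
statement~3, which we derive from Williams' decomposition of a Brownian path
at its maximum \cite{Wi}.

\section{Theorems and physical consequences}

\subsection{Preliminaries}

Each site of $\Z$ carries a copy of a finite-dimensional Hilbert space. We
write $\A_X$ for the operators supported in a finite set $X$ and $\tau_x$ for
the translation by $x$. The charge at $x$ is $J_x=\tau_x(J_0)$, where
$J_0\in\A_{\{0\}}$ is self-adjoint. By a shift and a change of units we
arrange that $0\le J_0\le1$. Put
\[
J(f)=\sum_x f(x)J_x,\qquad J_X=J(\one_X),\qquad I_R=\{1-R,\dots,R\}.
\]
An operator $A\in\A_X$ has {\em charge} $q$ if $[J_X,A]=qA$, and we then set
$q_*=\min(|q|,1)$. Every local operator is a finite sum of operators of
definite charge. A state is therefore invariant under the symmetry exactly
when it vanishes on all operators of nonzero charge.

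The interaction $\Phi(X)\in\A_X$ is self-adjoint and translation invariant.
We assume, for some finite $M>0$,
\begin{equation}\label{eq:int}
[\Phi(X),J_X]=0,\qquad
\sum_{X\ni0,\ |X|\ge2}(1+{\rm diam}\,X)^{2(|X|-1)}\,\|\Phi(X)\|\le M .
\end{equation}
For two-body interactions the second condition amounts to
$\sum_x|x|^2\|\Phi(\{0,x\})\|<\infty$, as in \cite{Mo}. It also holds for all
finite-range many-body interactions.

On a finite interval $\Lambda$ the Hamiltonian is
\begin{equation}\label{eq:H}
H_\Lambda(V)=\sum_{X\subset\Lambda}\Phi(X)-\sum_{x\in\Lambda}V_xJ_x
-B\,O_\Lambda .
\end{equation}
The last term is an optional symmetry-breaking field. Here $O$ is a
self-adjoint operator on $k$ consecutive sites with $\|O\|\le1$, and
$O_\Lambda$ is the sum of its translates contained in $\Lambda$.

Let $-F_\Lambda(V)$ be the lowest eigenvalue of (\ref{eq:H}). The excess
energy of a pure or mixed state $\psi$ on $\Lambda$ is
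$\ve(\psi)=\psi(H_\Lambda(V))+F_\Lambda(V)\ge0$. The variational principle
reads
\begin{equation}\label{eq:var}
F_\Lambda(V+W)-F_\Lambda(V)=\max_\psi\,\{\psi(J(W))-\ve(\psi)\},
\end{equation}
so $F_\Lambda$ is convex. Let $b$ be the sum of the norms of the terms of the
infinite chain that have sites on both sides of a given bond. Then
\begin{equation}\label{eq:cut}
b\le M/4+k|B|,\qquad |F_{\Lambda\cup\Lambda'}-F_\Lambda-F_{\Lambda'}|\le b
\end{equation}
for adjacent intervals $\Lambda$ and $\Lambda'$.

The random potential is
\begin{equation}\label{eq:V}
V_x=h+\lambda\xi_x,\qquad h\in{\mathbb R},\quad\lambda>0 .
\end{equation}
The $\xi_x$ are independent, with a common $C^2$ density $p$ such that
\begin{equation}\label{eq:p}
\int|t|\,p(t)\,dt<\infty,\qquad
{\cal I}=\int_{p>0}\frac{(p')^2}{p}<\infty,\qquad \int|p''|<\infty .
\end{equation}
The Gaussian density qualifies, and so does the density proportional to
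$(1-t^2)^3$ on $[-1,1]$. The letters $C$ and $c$ denote positive constants
that depend only on $p$.

Cutting the chain into long blocks, we see from (\ref{eq:cut}) and the law of
large numbers that the energy per site
$e(h)=-\lim_{L\to\infty}F_{I_L}(V)/2L$ exists almost surely and is not
random. The same argument gives
\begin{equation}\label{eq:fs}
\bigl|\,\E F_\Lambda(V)+|\Lambda|\,e(h)\,\bigr|\le b .
\end{equation}

For $A\in\A_{I_{R_0}}$ and $I_{R_0}\subset I_r\subset\Lambda$, we measure
correlations by
\[
{\cal C}_\Lambda(A,r)=\sup_{\omega,\,A'}|\omega(AA')| .
\]
The supremum is over all ground states $\omega$ of $H_\Lambda(V)$ and all
$A'\in\A_{\Lambda\setminus I_r}$ with $\|A'\|\le1$. The correlation is not
truncated, and the choice $A'=1$ shows that ${\cal C}_\Lambda$ also bounds
the order parameter.

\subsection{Main Theorems}

We begin with a deterministic inequality. For $1\le L\le r$ and
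$0<a\le1/2$, call a real function $f$ an {\em $(L,a)$-profile} if
\[
f=\sum_{R=L}^{r}c_R\one_{I_R},\qquad |c_R|\le a/R .
\]
Such a function is constant on $I_L$ and vanishes outside $I_r$.
\medskip

{\bf Lemma 1.} Assume (\ref{eq:int}), let $V$ be arbitrary and let
$\Lambda\supset I_r$. For a normalized ground-state vector $\Omega$ put
$N(f)=\log\|e^{J(f)}\Omega\|$.

(a) If $A\in\A_{I_{R_0}}$ has charge $q$, $A'\in\A_{\Lambda\setminus I_r}$
and $f$ is an $(R_0,a)$-profile, then
\begin{equation}\label{eq:La}
|\langle\Omega,AA'\Omega\rangle|\le\|A\|\,\|A'\|
\exp\{-q_*f(0)+N(f)+N(-f)\}.
\end{equation}

(b) If $f$ and $g$ are $(L,a)$-profiles and $\Delta>0$, then
\begin{equation}\label{eq:Lb}
N(f)-N(g)\le\Delta\Bigl\{F_\Lambda\Bigl(V+\frac{f-g}{\Delta}\Bigr)
-F_\Lambda(V)+\frac{8Ma^2}{L}+2k|B|(1+r)^{k+1}\Bigr\}.
\end{equation}

One may think of $\Delta$ as the imaginary time spent in passing from one
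rotation to the other. The lemma expresses correlations in terms of
ground-state energies alone, and these can be controlled by the disorder. This
leads to our main result.
\medskip

{\bf Theorem 1.} Assume (\ref{eq:int}), (\ref{eq:V}) and (\ref{eq:p}), with
$M$ chosen so that $M\ge\lambda$. Let $A\in\A_{I_{R_0}}$ have charge
$q\ne0$. Then for every $h$, every $r\ge R_0$ and every interval
$\Lambda\supset I_r$,
\begin{equation}\label{eq:T1}
\E\,{\cal C}_\Lambda(A,r)\le C\|A\|\Bigl(\frac{R_0}{r}\Bigr)^{\eta},
\qquad \eta=c\,q_*^2\,\frac{\lambda}{M}.
\end{equation}
This holds for $B=0$ and, more generally, whenever
\begin{equation}\label{eq:B}
|B|\le\lambda\,k^{-1}(1+r)^{-k-2}.
\end{equation}

The constants do not depend on $h$, on the one-site terms or on the dimension
of the local Hilbert space. We have not tried to optimize them. Taking $r$ as
large as (\ref{eq:B}) allows, we find that a small field induces an order
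parameter of mean absolute value $O(|B|^{\eta/(k+2)})$, uniformly in large
volumes.

Next we pass to the infinite chain with $B=0$. There a ground state is a
state whose energy cannot be lowered by a change within a finite region
\cite[Sec.~6.2.7]{BR}.
\medskip

{\bf Theorem 2.} Assume (\ref{eq:int}), (\ref{eq:V}) and (\ref{eq:p}), with
$M\ge\lambda$. Each of the following holds with probability one.

(a) Fix nonrandom sequences $\Lambda_n\uparrow\Z$ and $B_m\to0$, and let
$\omega_{n,m}$ be ground states of (\ref{eq:H}) with these parameters.
Whenever the limit $\lim_m\lim_n\omega_{n,m}$ exists, it is invariant under
the symmetry.

(b) Every ground state $\omega$ of the infinite chain satisfies
\begin{equation}\label{eq:T2}
\limsup_{L\to\infty}\frac1{2L}\sum_{x\in I_L}|\omega(\tau_x(AA'))|
\le C\|A\|\,\|A'\|\Bigl(\frac{R_0}{r}\Bigr)^{\eta}
\end{equation}
for all $A$ and $r$ as in Theorem~1 and all local $A'$ supported outside
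$I_r$. In particular, the spatial average of $|\omega(\tau_x(A))|$ is zero.

(c) If $V\mapsto\omega_V$ is a measurable, translation-covariant choice of
ground states of the infinite chain, then $\omega_V$ is invariant under the
symmetry.
\medskip

Part (a) concerns the state selected by an infinitesimal field, as in
\cite{Mo}. Part (b) allows boundary conditions and subsequences that depend
on the sample. Because of the absolute value, it also excludes order with a
modulated or random phase.

The susceptibility bound behind these results does not use the symmetry.
\medskip

{\bf Theorem 3.} Assume (\ref{eq:V}), (\ref{eq:p}) and $b<\infty$. Then $e$
is differentiable, and the charge density $\rho=-e'$ satisfies
\begin{equation}\label{eq:T3}
|\rho(h)-\rho(h')|\le\chi_0\,|h-h'|,\qquad
\chi_0=C\,\frac{b+\lambda}{\lambda^2},
\end{equation}
for all $h$ and $h'$. The same bound holds at every positive temperature.
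\medskip

In one dimension this strengthens the continuity of $\rho$ proved in
\cite{AW,AGL}. A quadratic smoothing bound of a similar kind is known for
disordered pinning models \cite{GT}.

Finally, Lemma~1 applies without any disorder if a susceptibility bound is
assumed.
\medskip

{\bf Theorem 4.} Assume (\ref{eq:int}), let $V$ be arbitrary, and let $B=0$,
$\Lambda\supset I_r$ and $\chi\ge1/M$. Suppose that
\begin{equation}\label{eq:sus}
F_\Lambda(V+w\one_{I_R})+F_\Lambda(V-w\one_{I_R})-2F_\Lambda(V)
\le\chi\,|I_R|\,w^2
\end{equation}
for $R_0\le R\le r$ and $0\le w\le1/(\chi R)$. If $A\in\A_{I_{R_0}}$ has
charge $q\neq0$, then
\[
{\cal C}_\Lambda(A,r)\le\|A\|\Bigl(\frac{R_0}{r}\Bigr)^{\eta},\qquad
\eta=\frac{q_*^2}{48\sqrt{\chi M}} .
\]
The same is true if a self-adjoint term supported in $\Lambda\setminus I_r$
is added to the Hamiltonian.
\medskip

As $w\to0$, condition (\ref{eq:sus}) becomes a bound on the Duhamel function
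of $J_{I_R}$, the quantity used in \cite{Mo}. We require it for fields of
order $1/R$. Theorem~4 thus asks more of the susceptibility than \cite{Mo}
does. In return, it derives power-law decay instead of assuming clustering.

\subsection{Chains with a random potential}

{\bf Example 1.} {\em Chains that order without disorder.} The Heisenberg
ferromagnet, the chains of \cite{WKL} and the spin chains proposed in
\cite{Na} satisfy (\ref{eq:int}) with $J_x=(S^z_x+S)/2S$. By Theorems~1
and~2, an arbitrarily weak random field along the $z$ axis destroys all order
in the $xy$ plane. The theorems hold for every value of the couplings, so the
order cannot be recovered by tuning to a displaced critical point.
\medskip

{\bf Example 2.} {\em Disordered superfluids and superconductors.} For
hard-core bosons, or bosons with any bound on the occupation number,
Theorem~1 bounds the one-particle density matrix by $C|x-y|^{-\eta}$ in mean
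absolute value, away from the ends of the chain. The interactions may have
either sign, and the hopping may be frustrated. The proofs of Theorems~1
and~3 are unchanged for lattice fermions with even $\Phi$ and $O$. Hence the
disordered Hubbard chain has bounded compressibility and at least algebraic
decay of pair correlations, for all $U$ and $h$.

The renormalization-group analysis of Giamarchi and Schulz \cite{GS} predicts
that superfluids with power-law correlations survive weak disorder. One
therefore does not expect a general bound that is faster than a power.
\medskip

{\bf Example 3.} {\em A singular distribution.} Take independent spins $1/2$,
and let $V_x$ vanish with positive probability. A positive fraction of the
spins is then free and may be aligned along the $x$ axis. Some regularity of
the distribution is therefore necessary.

\subsection{Chains without disorder}

{\bf Example 4.} {\em The Heisenberg antiferromagnet.} Let
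$H=\sum_x{\bf S}_x\cdot{\bf S}_{x+1}$ on a ring of even length. The
zero-temperature limit of Gaussian domination \cite{DLS} states that, for all
real $g_x$, the lowest eigenvalue of
\[
H-\sum_xg_x(S^z_x+S^z_{x+1})+\frac12\sum_xg_x^2
\]
is not smaller than that of $H$. Take $g_x=\pm w/2S$ on every second bond of
$I_R$, starting with the first, and $g_x=0$ elsewhere. This gives
(\ref{eq:sus}) with $\chi=1/8S^2$, and we may take $M=8S(S+1)$. The bond that
closes the ring is the extra term allowed in Theorem~4. Thus the absence of
order shown in \cite{Sh,Mo} is accompanied by a power-law bound on the spin
correlations for every $S$, without a clustering assumption.

\subsection{Proof of Theorems}

Theorem~3 is proved in the Appendix, independently of the other results. In
this section we write $F=F_\Lambda$.
\medskip

{\it Proof of Lemma 1.} (a) We have
$e^{J(f)}AA'e^{-J(f)}=e^{qf(0)}AA'$, and hence
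\[
e^{qf(0)}\langle\Omega,AA'\Omega\rangle
=\langle e^{J(f)}\Omega,\,AA'e^{-J(f)}\Omega\rangle .
\]
Apply this to whichever of $\pm f$ makes the exponent on the left nonnegative.

(b) Put $f_s=g+s(f-g)$ for $0\le s\le1$, and let $\psi_s$ be the state defined
by the vector $e^{J(f_s)}\Omega$. By (\ref{eq:var}),
\[
\frac{d}{ds}N(f_s)=\psi_s(J(f-g))
\le\Delta\Bigl\{F\Bigl(V+\frac{f-g}{\Delta}\Bigr)-F(V)+\ve(\psi_s)\Bigr\}.
\]
This vector is an eigenvector of $e^{J(f_s)}H_\Lambda e^{-J(f_s)}$ with
eigenvalue $-F(V)$. Taking the self-adjoint part of that operator, we get
\begin{equation}\label{eq:cosh}
\ve(\psi_s)\le\bigl\|(\cosh{\rm ad}\,J(f_s)-1)H_\Lambda(V)\bigr\|,
\end{equation}
where $({\rm ad}\,Y)Z=[Y,Z]$. We estimate this norm term by term, as in
\cite{KT,BFU}. Note that $f_s$ is an $(L,a)$-profile.

The potential and the one-site terms of $\Phi$ do not contribute. For
$|X|\ge2$, let $x_0\in X$ minimize $\langle x\rangle=\max(x,1-x)$, and put
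$m=\max(\langle x_0\rangle,L)$ and $D={\rm diam}\,X$. Since
$1/R\le2\log(1+1/R)$,
\[
u:=\sum_{x\in X}|f_s(x)-f_s(x_0)|\le2a(|X|-1)\log(1+D/m).
\]
By the symmetry of $\Phi(X)$ we may replace $J(f_s)$ by
$\sum_{x\in X}(f_s(x)-f_s(x_0))J_x$, whose spectrum has diameter at most $u$.
So $\Phi(X)$ contributes at most
$(\cosh u-1)\|\Phi(X)\|\le\frac12(e^u-1)^2\|\Phi(X)\|$. Using $2a\le1$, and
then convexity in $1/m$, we have
\[
e^u-1\le2a\bigl\{(1+D/m)^{|X|-1}-1\bigr\}\le\frac{2a}{m}(1+D)^{|X|-1}.
\]
The sum over $X$ is therefore at most
$2Ma^2\sum_x\max(\langle x\rangle,L)^{-2}\le8Ma^2/L$.

At most $2k(1+r)$ translates of $O$ meet $I_r$. Since $|f_s|\le\log(1+r)$,
each contributes at most $|B|(1+r)^k$ to (\ref{eq:cosh}). Integration over
$s$ gives (\ref{eq:Lb}).\qed

{\it Proof of Theorem 4.} Put $v=2\sqrt{M/\chi}$, $a=q_*/(24\sqrt{\chi M})$
and
\[
f_R=a\sum_{R'=R}^{r}\one_{I_{R'}}/R',\qquad f_{r+1}=0 .
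\]
Apply (\ref{eq:Lb}) with $\Delta=1/v$ and $L=R$ to the pairs $(f_R,f_{R+1})$
and $(-f_R,-f_{R+1})$. The field that occurs is $w=av/R\le1/(\chi R)$. Thus
(\ref{eq:La}) and (\ref{eq:sus}) give
\[
{\cal C}_\Lambda(A,r)\le\|A\|\exp\Bigl\{
\Bigl(-q_*a+2\chi va^2+\frac{16Ma^2}{v}\Bigr)\sum_{R=R_0}^{r}\frac1R\Bigr\}.
\]
The coefficient of the sum is $-\eta$, and the sum is at least $\log(r/R_0)$.
A term supported outside $I_r$ commutes with all the rotations and does not
affect Lemma~1.\qed

In the random chain, Theorem~3 does not give (\ref{eq:sus}) for a given
sample, and a failure on one length scale may be correlated with failures on
others. The next lemma controls many scales jointly. It is a many-body
relative of Wegner's estimate \cite{We}.
\medskip

{\bf Lemma 2.} Assume (\ref{eq:V}), (\ref{eq:p}) and $b,\lambda\le M$. Let
$\chi=M/\lambda^2$, $0<q\le1$ and $K\ge2$. Let
$D_1\subset\dots\subset D_m\subset\Lambda$ be nonrandom intervals whose
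lengths satisfy $L_{j+1}\ge KL_j$. Let ${\cal E}$ be the event that there are
real numbers $\nu_1,\dots,\nu_m$ and states $\psi_1^\pm,\dots,\psi_m^\pm$ with
\begin{equation}\label{eq:event}
\ve(\psi_j^\pm)\le\frac{q^2}{K\chi L_j},\qquad
\Bigl|\psi_j^\pm(J_{D_i})-\nu_i\mp\frac q2\Bigr|\le\frac q8
\qquad(1\le j\le i\le m).
\end{equation}
Then $\Prob({\cal E})\le(C/K)^{m/2}$.
\medskip

{\it Proof.} {\em Step 1: coordinates.} Put $D_0=\emptyset$,
$S_j=D_j\setminus D_{j-1}$ and $w_j=\lambda|S_j|^{-1/2}$. Each shell $S_j$
consists of at most two intervals. Since $L_j/2\le|S_j|\le L_j$,
\begin{equation}\label{eq:w}
w_{j+1}\le w_j\le M,\qquad M\le\chi L_jw_j^2\le2M .
\end{equation}
Let $y_j$ be the mean of $V$ over $S_j$, and put $y_{m+1}=0$ and
$s_j=y_j-y_{j+1}$. Define $U$ by
\[
V=U+\sum_jy_j\one_{S_j}=U+\sum_js_j\one_{D_j}.
\]
The map $y\mapsto s$ preserves Lebesgue measure.

Given $U$, the variables $t_j=y_j/w_j$ are independent. The conditional
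density $\pi_j(t)$ of $t_j$ is proportional to
$\prod_{x\in S_j}p((U_x+w_jt-h)/\lambda)$. Its logarithmic derivative at
$t_j$ is $|S_j|^{-1/2}\sum_{x\in S_j}(p'/p)(\xi_x)$, which has mean square
${\cal I}$. The variables
\[
Y_j=\sum_{n\in\Z}\ \max_{[n,n+1]}\pi_j\ \le\ 1+\int|\pi_j'|
\]
are therefore independent and satisfy $\E Y_j\le1+\sqrt{\cal I}$.

Fix $U$. To a point $y$ together with a solution of (\ref{eq:event}) we
assign the {\em label}
\[
\bigl(\lfloor4z_j/q\rfloor\bigr)_{j=1}^m\in\Z^m,\qquad
z_j=\nu_j+\chi L_js_j .
\]
Adding the potential to its conjugate charge in this way is Minty's
parametrization of a monotone relation \cite{Mi}. We shall bound the volume
of the set of points that admit a given label, and then count the labels.
These sets are $\sigma$-compact, hence measurable.

{\em Step 2: the volume for one label.} Let $y$ and $y'$ admit the same
label, and put $\delta=s-s'$. Suppose that $\delta_i=0$ for $i<j$.
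Exchanging the two points if necessary, assume that $\delta_j\ge0$. Let $\psi$
be the state $\psi_j^-$ belonging to $y$, and let $\psi'$ be the state
$\psi_j^+$ belonging to $y'$. Use each as a trial state for the Hamiltonian of
the other. Adding the two inequalities, we obtain
\[
\sum_{i\ge j}\delta_i\{\psi'(J_{D_i})-\psi(J_{D_i})\}
\le\frac{2q^2}{K\chi L_j}.
\]
By (\ref{eq:event}) and $|z_i-z_i'|\le q/4$, the expression in braces equals
$\chi L_i\delta_i+q_i$ with $q/2\le q_i\le3q/2$. The term $i=j$ is thus at
least $q\delta_j/2$, and a term $i>j$ is at least $-9q^2/(16\chi L_i)$. Since
$\sum_{i>j}L_i^{-1}\le2/(KL_j)$, it follows that
\[
|\delta_j|\le\frac{7q}{K\chi L_j}.
\]
The label and $s_1,\dots,s_{j-1}$ therefore confine $s_j$ to an interval of
this length. By Fubini's theorem, the points admitting a given label have
volume at most
\begin{equation}\label{eq:vol}
\prod_{j=1}^m\frac{7q}{K\chi L_j}.
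\end{equation}

{\em Step 3: the number of labels.} Fix $(n_j)\in\Z^m$ and consider the cell
in which $n_j\le t_j\le n_j+1$ for all $j$. Let $\varphi_j(t)$ be the sum of
$F_I(U+w_jt)$ over the intervals $I$ that make up $S_j$. It is a convex
function, and it depends only on the restriction of $U$ to $S_j$.

The state $\psi=\psi_1^-$ has $\ve(\psi)\le1/\chi\le M$. Cutting at most four
bonds decouples $S_j$ and changes $F$ by at most $4M$. Hence (\ref{eq:var}),
with $W=\pm w_j\one_{S_j}$, gives
\[
\pm w_j\psi(J_{S_j})\le\varphi_j(t_j\pm1)-\varphi_j(t_j)+9M .
\]
By convexity, $\psi(J_{S_j})$ lies, throughout the cell, in a fixed interval
of length $(Z_j+18M)/w_j$, where
\[
Z_j=\varphi_j(n_j+2)-\varphi_j(n_j+1)-\varphi_j(n_j)+\varphi_j(n_j-1)\ge0 .
\]
Put $z_0=\nu_0=q/2$. By (\ref{eq:event}), $\nu_j-\nu_{j-1}$ differs from
$\psi(J_{S_j})$ by at most $q/4$. By (\ref{eq:w}), $\chi L_js_j$ varies over
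the cell by at most $4M/w_j$, and so does $\chi L_{j-1}s_{j-1}$. Thus
$z_j-z_{j-1}$ lies in a fixed interval of length $(Z_j+26M)/w_j+q/2$.

The difference between consecutive entries of the label consequently takes at
most $4(Z_j+26M)/(qw_j)+5$ values. Since $qw_j\le M$, the number of labels
occurring in the cell is at most
\begin{equation}\label{eq:count}
\prod_{j=1}^m\frac{112M}{qw_j}\Bigl(1+\frac{Z_j}{M}\Bigr).
\end{equation}

{\em Step 4: averaging.} Define
\[
X_j=1+M^{-1}\{\varphi_j(t_j+3)+\varphi_j(t_j-3)-2\varphi_j(t_j)\}.
\]
The second difference here is at least the mass that the measure
$\varphi_j''$ gives to $[t_j-2,t_j+2]\supset[n_j-1,n_j+2]$. Hence
$X_j\ge1+Z_j/M$ on the cell. The variable $X_j$ depends only on the potential
in $S_j$, so $X_1,\dots,X_m$ are independent. Theorem~3 and (\ref{eq:fs}) give
\[
\E X_j\le1+M^{-1}\{9\chi_0|S_j|w_j^2+8b\}\le C .
\]

On the cell, the conditional density of $y$ is at most
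$\prod_jw_j^{-1}\max_{[n_j,n_j+1]}\pi_j$. Combine this with (\ref{eq:vol}) and
(\ref{eq:count}), use $\chi L_jw_j^2\ge M$, and sum over the cells. The result
is
\[
\E\Bigl[\one_{\cal E}\prod_jX_j^{-1}\Bigm|U\Bigr]
\le\prod_j\frac{784\,Y_j}{K}.
\]
By the Schwarz inequality,
\[
\Prob({\cal E})^2\le\E\Bigl[\one_{\cal E}\prod_jX_j^{-1}\Bigr]\,
\E\prod_jX_j\le(C/K)^m ,
\]
which proves the lemma.\qed

{\it Proof of Theorem 1.} We write $q$ for $q_*$. By (\ref{eq:cut}) and
(\ref{eq:B}), we have $b\le M$. Let $\Gamma\ge4$ be an integer, to be fixed in
terms of $p$ alone, and put
\[
v=\frac{\lambda}{\Gamma},\qquad a=\frac{qv}{2^{10}M},\qquad
\ell_i=R_0\Gamma^{i-1},\qquad\Delta_i=\frac{\ell_i}{v}.
\]
The claim is trivial for $r<2R_0$. Otherwise let $n$ be the largest integer
with $2\ell_n\le r$.

{\em Step 1: a variational problem and its dual.} Fix integer radii
${\bf R}=(R_1,\dots,R_n)$ with $\ell_i\le R_i<2\ell_i$, and put
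$Q_i=J_{I_{R_i}}$. Consider two sequences of step functions
\[
f_t^\pm=\sum_{i=t+1}^{n}\alpha_{t,i}^\pm\one_{I_{R_i}}\quad(t=0,\dots,n),
\qquad|\alpha_{t,i}^\pm|\le a/2,
\]
with a common starting point $f_0^+=f_0^-=f_0$. Both end at $f_n^\pm=0$.
Define the convex functional
\[
{\cal P}(f^\pm)=-qf_0(0)+\sum_\pm\sum_{t=1}^n\Delta_t
\Bigl\{F\Bigl(V\pm\frac{f_{t-1}^\pm-f_t^\pm}{\Delta_t}\Bigr)-F(V)\Bigr\}.
\]
By (\ref{eq:var}) and a summation by parts, ${\cal P}$ is the maximum over
states $\psi_t^\pm$ of
\begin{align*}
&\sum_i\alpha_{0,i}\{\psi_1^+(Q_i)-\psi_1^-(Q_i)-q\}\\
&\qquad+\sum_\pm\sum_{1\le t<i\le n}(\pm\alpha_{t,i}^\pm)
\{\psi_{t+1}^\pm(Q_i)-\psi_t^\pm(Q_i)\}
-\sum_\pm\sum_t\Delta_t\,\ve(\psi_t^\pm).
\end{align*}
This expression is affine in the coefficients and affine in the states, and
both range over compact convex sets. The minimax theorem gives
$\min{\cal P}=-{\cal S}_{\bf R}$, where
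\begin{equation}\label{eq:S}
{\cal S}_{\bf R}=\min_{(\psi_t^\pm)}\ \sum_{i=1}^n
\Bigl\{\frac a2\,d_i+\Delta_i\,\ve(\psi_i^+)+\Delta_i\,\ve(\psi_i^-)\Bigr\}\ge0
\end{equation}
and
\[
d_i=|\psi_1^+(Q_i)-\psi_1^-(Q_i)-q|
+\sum_\pm\sum_{t=1}^{i-1}|\psi_{t+1}^\pm(Q_i)-\psi_t^\pm(Q_i)| .
\]

{\em Step 2: smoothing.} We remove the sharp steps by averaging over the sizes
of the boxes, a device also used in \cite{Mo}. Choose a minimizer of
${\cal P}$ for each ${\bf R}$, and let $\bar f_t^\pm$ be the uniform average
of these minimizers over ${\bf R}$. By convexity,
${\cal P}(\bar f^\pm)\le-{\rm Av}_{\bf R}\,{\cal S}_{\bf R}$.

For $\ell_i\le R<2\ell_i$, the coefficient of $\one_{I_R}$ in $\bar f_t^\pm$
has modulus at most $a/(2\ell_i)\le a/R$. Hence $\bar f_{t-1}^\pm$ and
$\bar f_t^\pm$ are $(\ell_t,a)$-profiles. Apply (\ref{eq:La}) to $\bar f_0$,
and apply (\ref{eq:Lb}) along the sequences $\bar f_t^+$ and $-\bar f_t^-$.
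The terms $8Ma^2\Delta_t/\ell_t$ add up to $16nMa^2/v=naq/64$. Since
$\sum_t\Delta_t\le r/v$, the terms containing $B$ add up to at most $4\Gamma$,
by (\ref{eq:B}). Thus, for every sample,
\begin{equation}\label{eq:det}
{\cal C}_\Lambda(A,r)\le\|A\|
\exp\Bigl\{4\Gamma+\frac{naq}{64}-{\rm Av}_{\bf R}\,{\cal S}_{\bf R}\Bigr\}.
\end{equation}

{\em Step 3: the minimum is rarely small.} Fix ${\bf R}$ and suppose that
${\cal S}_{\bf R}\le naq/32$. At a minimizer of (\ref{eq:S}), at least
$m=\lceil n/2\rceil$ of the summands are then at most $aq/16$. For each such
index $i$,
\[
d_i\le\frac q8,\qquad
\ve(\psi_i^\pm)\le\frac{aqv}{16\ell_i}\le\frac{q^2}{K\chi|I_{R_i}|},
\]
where $K=\Gamma/2$ and $\chi=M/\lambda^2$. Put $\nu_i=\psi_1^-(Q_i)+q/2$. The
definition of $d_i$ shows that
$|\psi_t^\pm(Q_i)-\nu_i\mp q/2|\le d_i$ for all $t\le i$. Also
$R_{i+1}\ge KR_i$.

The event of Lemma~2 therefore occurs for some $m$ of the $n$ intervals
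$I_{R_i}$. There are at most $2^n$ choices, so
\[
\Prob({\cal S}_{\bf R}\le naq/32)\le2^n(2C/\Gamma)^{m/2}\le e^{-n}
\]
once $\Gamma$ is fixed large enough. Since $aq/32\le1$, it follows that
$\E e^{-{\cal S}_{\bf R}}\le2e^{-naq/32}$. By (\ref{eq:det}) and Jensen's
inequality for the average over ${\bf R}$,
\[
\E\,{\cal C}_\Lambda(A,r)\le2e^{4\Gamma}\|A\|\,e^{-naq/64}.
\]
Finally, $\Gamma^n>r/2R_0$. This proves (\ref{eq:T1}) with
$\eta=aq/(64\log\Gamma)=cq^2\lambda/M$.\qed

{\it Proof of Theorem 2.} (a) Let $A$ have nonzero charge, and let $T_{n,m}$
be the supremum of $|\omega(A)|$ over the ground states with parameters
$\Lambda_n$ and $B_m$. By Fatou's lemma and Theorem~1,
\[
\E\liminf_m\liminf_nT_{n,m}\le C\|A\|(R_0/r)^\eta
\]
for every $r$. The left-hand side is therefore zero. Countably many such $A$
span all operators of nonzero charge.

(b) Normalize $\|A\|=\|A'\|=1$. Let $O'$ be the real or the imaginary part of
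$AA'$, regarded as an operator on an interval of $k$ sites that contains
$I_r$. Attach to each site an uncharged spin $1/2$ with Pauli matrix
$\sigma^z_x$, and put $O=O'\sigma^z_0$. Fix $B>0$ satisfying (\ref{eq:B}), and
write $F_\Lambda(V;B)$ and $e(h;B)$ for the enlarged chain.

A ground state $\omega$ of the original infinite chain has excess energy at
most $4b$ in $\Lambda$. This follows by replacing it within $\Lambda$ by a
ground state of $H_\Lambda$. Use $\omega$ as a trial state for the enlarged
chain, with $\sigma^z_x$ equal to the sign of $\omega(\tau_x(O'))$. We get
\[
B\sum_x|\omega(\tau_x(O'))|\le F_\Lambda(V;B)-F_\Lambda(V;0)+4b,
\]
where the sum is over the translates contained in $\Lambda$. Almost surely,
and for all $\omega$ at once, the upper spatial average of
$|\omega(\tau_x(O'))|$ is thus at most $\{e(h;0)-e(h;B)\}/B$.

On the other hand, a ground state $\omega_B$ of the enlarged finite chain
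satisfies
\[
F_\Lambda(V;B)-F_\Lambda(V;0)\le B\,\omega_B(O_\Lambda).
\]
The operator $A\sigma^z_0$ has the same charge as $A$, so Theorem~1 applies to
each term of $O_\Lambda$. Taking expectations, we obtain
$e(h;0)-e(h;B)\le CB(R_0/r)^\eta$. Adding the real and imaginary parts gives
(\ref{eq:T2}). It suffices to consider countable dense sets of $A$ and $A'$,
so a single event of probability one serves for all of them. The last
assertion follows by taking $A'=1$ and $r\to\infty$.

(c) By the ergodic theorem, $\E|\omega_V(A)|$ equals the spatial average of
$|\omega_V(\tau_x(A))|$, which vanishes by (b).\qed

\appendix
\section{Bound on the uniform susceptibility}

We prove Theorem~3. The idea is that a stretch of unbiased potential, cut at
one suitably chosen point, falls into two stretches with opposite biases. The
cut costs a bounded energy. This is exact for Brownian motion, which we treat
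first.

A {\em path} is a continuous function $\gamma$ on some interval $[0,T]$ with
$\gamma(0)=0$. When a path is cut, the second piece is translated so that it
starts at the origin.
\medskip

{\bf Lemma 3.} Let ${\cal G}$ be a measurable real functional of paths, with
$|{\cal G}|$ bounded by a constant times the duration. Suppose that
\[
|{\cal G}(\gamma)-{\cal G}(\gamma_1)-{\cal G}(\gamma_2)|\le\beta
\]
whenever $\gamma$ is cut into $\gamma_1$ and $\gamma_2$. Let $\E_\kappa$ refer
to a standard Brownian motion $X$ with drift $\kappa$. Then
$g_\kappa=\lim_{t\to\infty}t^{-1}\E_\kappa{\cal G}(X[0,t])$ exists, and
\[
|g_1+g_{-1}-2g_0|\le8\beta .
\]

{\it Proof.} The function $t\mapsto\E_\kappa{\cal G}(X[0,t])$ is locally
bounded and additive up to an error $\beta$. Hence the limit exists, and
\begin{equation}\label{eq:A1}
|\E_\kappa{\cal G}(X[0,t])-tg_\kappa|\le\beta .
\end{equation}
Let $S\le t$ be a stopping time. Cut $X[0,t]$ at $S$, and apply (\ref{eq:A1})
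to the whole path and, by the strong Markov property, to the second piece.
This gives
\begin{equation}\label{eq:A2}
|\E_\kappa{\cal G}(X[0,S])-g_\kappa\E_\kappa S|\le3\beta .
\end{equation}
By dominated convergence, (\ref{eq:A2}) holds for every integrable stopping
time.

Now let $X$ have no drift, and let $T$ be an independent exponential time of
mean~2. Cut $X[0,T]$ at its maximum into $\gamma_1$ and $\gamma_2$. We use the
following form of Williams' decomposition \cite{Wi,GP}. If $S_y$ is the
hitting time of the level $y$, then for every nonnegative functional $\Psi$,
\[
\E\Psi(\gamma_1)=\int_0^\infty\E_0\bigl[e^{-S_y/2}\Psi(X[0,S_y])\bigr]dy
=\int_0^\infty e^{-y}\,\E_1\Psi(X[0,S_y])\,dy .
\]
The second equality is the Cameron--Martin formula. In words, $\gamma_1$ is a
Brownian motion with drift $+1$, stopped at an independent exponential level
of mean~1. Since $\E_1S_y=y$, (\ref{eq:A2}) gives
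$|\E{\cal G}(\gamma_1)-g_1|\le3\beta$.

For a path of duration $t$, define the reversed path by
$\gamma^\leftarrow(s)=\gamma(t)-\gamma(t-s)$. Reversal on a fixed time
interval preserves the law of Brownian motion with any drift. So the
functional $\gamma\mapsto{\cal G}(\gamma^\leftarrow)$ satisfies the same
hypotheses and has the same $g_\kappa$. Moreover, $\gamma_2^\leftarrow$ is the
part of $X[0,T]^\leftarrow$ before its minimum. The preceding argument, with
signs reversed, gives $|\E{\cal G}(\gamma_2)-g_{-1}|\le3\beta$.

Finally, $|\E{\cal G}(X[0,T])-2g_0|\le\beta$ by (\ref{eq:A1}), and the cut
contributes one more $\beta$.\qed

We return to the chain. For a word ${\bf v}=(v_1,\dots,v_n)$ of real numbers,
put
\[
G({\bf v})=F_{\{1,\dots,n\}}({\bf v})-\sum_{x=1}^nF_{\{x\}}(v_x),
\]
and let $G$ vanish on the empty word. By (\ref{eq:cut}), $G$ is additive under
concatenation up to an error $b$, and it vanishes on words of one letter.
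Therefore $|G({\bf v})|\le bn$. Deleting a letter and separating the two
remaining pieces changes the total by at most $2b$, so replacing a letter
changes $G$ by at most $4b$.

For independent letters with density $\mu$, the ratio $G/n$ converges almost
surely to a constant $g[\mu]$, as one sees by cutting into blocks. Coupling two
words letter by letter, we obtain
\begin{equation}\label{eq:TV}
|g[\mu]-g[\mu']|\le2b\,\|\mu-\mu'\|_1 .
\end{equation}

{\bf Lemma 4.} Let $\mu_\pm$ be probability densities, and put
$\bar\mu=(\mu_++\mu_-)/2$ and $d^2=\int(\sqrt{\mu_+}-\sqrt{\mu_-})^2$. Then
\[
|g[\mu_+]+g[\mu_-]-2g[\bar\mu]|\le84\,b\,d^2 .
\]

{\it Proof.} We may assume that $d>0$. First we represent the three densities
by a coin toss. Put $P=\mu_+\otimes\mu_-$ and $P'=\mu_-\otimes\mu_+$. Draw a
pair $(v,v')$ with density $(P+P')/2$, and let $u$ be the value of
$(P-P')/(P+P')$ at this pair. Selecting $v$ with probability $(1\pm u)/2$, and
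$v'$ otherwise, produces a letter with density $\mu_\pm$. A fair selection
produces $\bar\mu$. These facts remain true if we exchange $v$ and $v'$
whenever $u<0$, so we arrange that $u\ge0$. Furthermore,
\[
\E u^2=\frac12\int\frac{(P-P')^2}{P+P'}\le\int(\sqrt P-\sqrt{P'})^2\le2d^2 .
\]
Replace $u$ by $\hat u=\min(u,1/2)$ in the selection rule, and call the
resulting densities $\hat\mu_\pm$. Since $u-\hat u\le u^2/2$, we have
$\|\hat\mu_\pm-\mu_\pm\|_1\le d^2$.

Next we let a path toss the coins. Partition the real line into cells by a
stationary marked renewal process. The marks are independent copies of
$(v,v',u)$, and a cell has length $\zeta=2u^2+d^2$. Thus $\zeta\ge d^2$ and
$\E\zeta\le5d^2$. A Brownian motion with drift $\pm1$ increases over a cell
with probability $(1\pm\theta)/2$, where
\[
\theta={\rm erf}\sqrt{\zeta/2}\ \ge\ {\rm erf}\,u\ \ge\ \hat u .
\]
Given a path on $[0,T]$, assign a letter to each cell contained in $[0,T]$ as
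follows. With probability $\hat u/\theta$, select $v$ if the path increases
over the cell and $v'$ if it does not. With the remaining probability, select
by a fair coin. Let ${\cal G}(\gamma)$ be the value of $G$ on the resulting
word, averaged over the partition and these auxiliary choices.

We have $|{\cal G}|\le bT/d^2$. Cutting a path deletes at most one letter and
separates the rest into two words. By the stationarity of the partition,
Lemma~3 therefore applies with $\beta=2b$. For the drifts $1$, $0$ and $-1$,
the letters are independent with densities $\hat\mu_+$, $\bar\mu$ and
$\hat\mu_-$, respectively. Their number is almost surely asymptotic to
$T/\E\zeta$. By bounded convergence,
\[
g_{\pm1}=g[\hat\mu_\pm]/\E\zeta,\qquad g_0=g[\bar\mu]/\E\zeta .
\]
Lemma~3 now gives $|g[\hat\mu_+]+g[\hat\mu_-]-2g[\bar\mu]|\le80bd^2$. By
(\ref{eq:TV}), returning from $\hat\mu_\pm$ to $\mu_\pm$ adds at most
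$4bd^2$.\qed

{\it Proof of Theorem 3.} Let $\mu_h$ be the density of $h+\lambda\xi_0$. Then
\[
-e(h)=g[\mu_h]+\E F_{\{0\}}(h+\lambda\xi_0).
\]
The function $F_{\{0\}}$ is convex, with slopes in $[0,1]$. So the last term
has second derivative at most $\lambda^{-1}\sup p$, and
$\sup p\le\int|p'|\le\sqrt{\cal I}$.

For the first term, take $\mu_\pm=\mu_{h\pm\delta}$ in Lemma~4. Since
$\|(\sqrt p)'\|_2^2={\cal I}/4$, we have
\[
d^2\le{\cal I}\,\frac{\delta^2}{\lambda^2},\qquad
\|\bar\mu-\mu_h\|_1\le\frac{\delta^2}{2\lambda^2}\|p''\|_1 .
\]
Lemma~4, (\ref{eq:TV}) and the concavity of $e$ now give
\[
0\le2e(h)-e(h+\delta)-e(h-\delta)\le\chi_0\delta^2,\qquad
\chi_0=\frac{(84\,{\cal I}+2\|p''\|_1)\,b}{\lambda^2}
+\frac{\sqrt{\cal I}}{\lambda}.
\]
Thus $e(h)$ is concave while $e(h)+\chi_0h^2/2$ is convex, which proves
(\ref{eq:T3}).

We have used only translation invariance, convexity, the bound on the slopes
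of $F_{\{0\}}$ and the second inequality in (\ref{eq:cut}). These also hold for
$T\log{\rm Tr}\,e^{-H_\Lambda/T}$ at every temperature $T>0$.\qed

\end{document}
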